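\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\St}{\operatorname{St}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Realizing homomorphisms into the fundamental groups of one-dimensional spaces and subsets of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a path connected space which is either a one-dimensional metric space or an arbitrary subset of a surface, and which is not $S^2$ or $\mb RP^2$. We prove that, for every connected, locally path connected metric space $X$, each homomorphism $\pi_1(X)\to\pi_1(Y)$ is induced, up to a change of base point, by a continuous map, and that this map is unique up to homotopy. No compactness is assumed and $X$ may have any dimension. It follows that the locally path connected spaces among these targets are classified up to homotopy equivalence by their fundamental groups. We also disprove a conjecture of Conner on homomorphic images of the Hawaiian earring group.
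\end{abstract}

\section*{Introduction}

Homotopy classes of maps from a connected CW complex to an aspherical one correspond to conjugacy classes of homomorphisms of fundamental groups. The usual proof says nothing about spaces with arbitrarily small essential loops, such as the Hawaiian earring $\mathbf E$. Its fundamental group $\mb H$ has infinite products, which continuous maps respect and which an abstract homomorphism has no evident reason to respect.

The first indication that homomorphisms often do respect them is Higman's work \cite{hig} on homomorphisms to free groups. Eda proved in \cite{eda1} that a homomorphism from $\mb H$ to the fundamental group of a one-dimensional metric space is induced by a map after a change of base point. In \cite{eda2} he replaced $\mathbf E$ by any one-dimensional Peano continuum. Conner and Kent \cite{ck} obtained the same conclusion when the domain is a one-dimensional Peano continuum and the target is a planar Peano continuum, and Kent \cite{k1} allowed the domain to be a planar Peano continuum as well. In \cite{k2}, Kent showed that maps from a Peano continuum to a planar or one-dimensional Peano continuum are determined up to homotopy by their induced homomorphisms.

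Less is known about other domains. Call, Kennedy, Kent, and Starr \cite{ckks} recently treated the spaces obtained by attaching a null sequence of circles to a simply connected, locally simply connected Peano continuum. In their theorem the target is $\mathbf E$, and the homomorphism must be nontrivial near every point of the original continuum.

We remove all restrictions on the dimension of the domain, all compactness assumptions, and the local connectivity of the target. We also replace the plane by an arbitrary surface. Call a path connected space \emph{admissible} if it is metrizable of covering dimension at most one, or if it embeds in a surface and is not homeomorphic to $S^2$ or $\mb RP^2$. In particular, every path connected subset of the plane is admissible. Our main result is proved in Section \ref{sec-maps}.

\medskip
\textbf{Theorem \ref{main}} \emph{Let $X$ be a connected, locally path connected, metrizable space and let $Y$ be admissible. For every homomorphism $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ there are a map $f:X\to Y$ and a path $T$ from $y_0$ to $f(x_0)$ with $f_*=\widehat T\circ\phi$. Any two such maps are homotopic.}
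\medskip

Thus $[X,Y]$ is the set of conjugacy classes of homomorphisms, just as for aspherical complexes. Section \ref{sec-sharp} shows that both exceptional surfaces must be excluded, that neither local path connectivity nor metrizability of $X$ can be dropped, and that the theorem fails for aspherical two-dimensional targets in general.

Eda \cite{eda2} and Kent \cite{k2} classified one-dimensional and planar Peano continua up to homotopy by their fundamental groups. Conner and Kent \cite{ck} showed that the fundamental group of a planar Peano continuum $X$ determines the subspace $B(X)$ of points where $X$ fails to be semilocally simply connected. In Section \ref{sec-app} we extend both statements.

\medskip
\textbf{Theorem \ref{class}} \emph{Let $X$ and $Y$ be locally path connected admissible spaces. Every isomorphism of their fundamental groups is realized by a homotopy equivalence, which carries $B(X)$ homeomorphically onto $B(Y)$.}
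\medskip

A conjecture of Conner, recorded in \cite[Section 4]{ck}, asserts that an uncountable homomorphic image of $\mb H$ which embeds in the fundamental group of a planar or one-dimensional Peano continuum is isomorphic to $\mb H$. This already fails inside $\mb H$.

\medskip
\textbf{Theorem \ref{pseudo}} \emph{Some endomorphism of $\mb H$ has an uncountable image which is not isomorphic to $\mb H$.}
\medskip

The proof of Theorem \ref{main} does not use the earlier realization theorems, nor the reduced paths and delineation maps on which they rest. We do keep Eda's plan of first defining the map at the points near which $\phi$ is nontrivial. To find the image of such a point, we let $\pi_1(Y)$ act on simplicial trees built from open covers and prove a fixed point theorem (Section \ref{sec-chains}). The geometric input is a form of the principle, emphasized in \cite{ck}, that essential loops cannot be moved far. The map is then extended by an equivariant version of Dugundji's construction \cite{dug}, using the fillings of Section \ref{sec-fill}. Two lemmas of plane topology are left to the appendix.

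\section{Definitions}

Maps are continuous, $I=[0,1]$, and $B_\epsilon(x)$ denotes an open ball. The frontier of a set $U$ is $\Fr U$. Simplicial complexes carry the weak topology and may be of any size or dimension. Surfaces are Hausdorff and second countable. If an admissible space $Y$ lies in a surface, then it lies in a connected surface $M$ without boundary which is neither $S^2$ nor $\mb RP^2$: add a collar, pass to a component, and if necessary delete a point outside $Y$. We always choose $M$ in this way.

We write $\alpha*\beta$ for concatenation, $\overline\alpha$ for the reverse of a path, $[\alpha]$ for its class relative to endpoints, and $\widehat T([\alpha])=[\overline T*\alpha*T]$. A map $f:X\to Y$ \emph{realizes} $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ if $f_*=\widehat T\circ\phi$ for some path $T$ from $y_0$ to $f(x_0)$.

Let $(Z,z_0)$ be a path connected metric space. We write $Z^\ell$ for the set $Z$ in which the distance between two points is the infimum of the diameters of the paths joining them. A locally path connected space has the same maps into $Z^\ell$ as into $Z$. Paths have the same diameter in both metrics, and the open balls of $Z^\ell$ are path connected. If $Z$ is locally path connected, the two topologies agree.

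We will work in the following space of paths; compare \cite{fz2}.

\begin{defn}
Let $\wt Z$ be the set of classes of paths starting at $z_0$, and let $p:\wt Z\to Z$ be the endpoint projection. For $a=[\alpha]\in\wt Z$ and a path (or path class) $\beta$ starting at $p(a)$, put $a\beta=[\alpha*\beta]$. We give $\wt Z$ the pseudometric
\[\rho(a,b)=\inf\{\diam\beta(I)\mid a\beta=b\}.\]
The group $\pi_1(Z,z_0)$ acts on the left by isometries, and its orbits are the fibers of $p$. For $p(a)\in U\subset Z$, the \emph{sheet over $U$} through $a$ is
\[S(a,U)=\{a\beta\mid \beta\text{ is a path in }U\text{ starting at }p(a)\}.\]
\end{defn}

The sheets over $U$ partition $p^{-1}(U)$, are permuted by $\pi_1(Z,z_0)$, and have diameter at most $\diam U$. If $U\subset V$, each sheet over $U$ lies in one sheet over $V$. The sheets over open sets form a base for $\wt Z$. Hence $p$ is continuous, and it is open when $Z$ is locally path connected. The stabilizer of $S(a,U)$, where $a=[\alpha]$, is
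\[\pi(a,U)=\{[\alpha*\beta*\overline\alpha]\mid\beta\text{ is a loop in }U\text{ at }p(a)\}.\]
A map $h$ from an interval or a disk into $Z$ has a continuous \emph{standard lift} to $\wt Z$ taking a given point $w_0$ to a given $a\in p^{-1}(h(w_0))$. It sends $w$ to $a(h\circ\omega)$, where $\omega$ is any path from $w_0$ to $w$.

We will use the following known results. Each statement concerns only compact subsets of the space in question, so separability plays no role.

\begin{thm}\label{known}
Let $Z$ be a subset of the plane or a metric space of dimension at most one.
\begin{enumerate}[(a)]
\item Every map $S^n\to Z$ with $n\geq2$ is null-homotopic \cite{ccz,cf1}.
\item The fundamental group of $Z$ at any base point is torsion-free \cite{fz1,cf2}.
\item If $\dim Z\leq 1$, every null-homotopic loop in $Z$ is null-homotopic in its own image \cite{cc}.
\end{enumerate}
\end{thm}

\section{Filling simplices}\label{sec-fill}

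To handle domains of arbitrary dimension we need fillings whose size does not grow with the dimension.

\begin{lem}\label{fill}
An admissible space $Y$ has a base $\mathcal B$ with the following property. Let $N$ be a simplicial complex and let $u:N^{(1)}\to Y$ be a map which is null-homotopic on the boundary of each $2$-simplex. Then $u$ extends over $N$ so that, for every simplex $\sigma$ and every $V\in\mathcal B$,
\[u(\sigma^{(1)})\subset V\quad\text{implies}\quad u(\sigma)\subset V.\]
\end{lem}

\begin{proof}
If $\dim Y\leq1$, parts (c) and (a) of Theorem \ref{known} allow us to extend $u$ skeleton by skeleton with $u(\sigma)=u(\sigma^{(1)})$. Any base will do.

Suppose that $Y\subset M$. Give $M$ a complete metric of constant curvature $0$ or $-1$, and let $q:P\to M$ be the universal cover, where $P$ is the Euclidean plane or the Klein model of the hyperbolic plane. In both cases $P$ is a convex subset of $\mb R^2$ whose geodesics are straight. Thus metric balls in $P$ are convex and deck transformations preserve convex hulls. Let $Y'=q^{-1}(Y)$, and let $\mathcal B$ consist of the sets $Y\cap q(D)$, where $D$ is an open metric ball of $P$ on which $q$ is injective.

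We extend $u$ inductively so that each lift $\wt u:\sigma\to P$ of $u|_\sigma$ has image in the convex hull of $\wt u(\sigma^{(1)})$. Suppose that $\dim\sigma\geq2$ and that this has been done on the proper faces of $\sigma$. The map $u|_{\partial\sigma}$ has a lift $\wt u:\partial\sigma\to Y'$, by hypothesis if $\dim\sigma=2$ and by simple connectivity otherwise. Its image lies in the convex hull $K$ of $\wt u(\sigma^{(1)})$. If $\dim\sigma=2$, then $\wt u$ is null-homotopic in $Y'$, and hence in $Y'\cap K$ by Lemma \ref{convex}. If $\dim\sigma>2$, it is null-homotopic in the planar set $Y'\cap K$ by Theorem \ref{known}(a). Extend $\wt u$ to a map $\sigma\to Y'\cap K$ and compose with $q$.

If $u(\sigma^{(1)})\subset q(D)$, the connected set $\wt u(\sigma^{(1)})$ lies in one of the disjoint translates of $D$. That translate is convex, so $u(\sigma)\subset q(D)$.
\end{proof}

The next lemma is the unique path lifting property of \cite{fz2}. Deducing it from the existence of small null-homotopies by dyadic subdivision is an idea of Brazas and Fischer \cite{bf}.

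\begin{lem}\label{lift}
Let $Y$ be admissible, let $c:I\to\wt Y$ be continuous, and let $\gamma=p\circ c$. Then $c(1)=c(0)\gamma$. Moreover, $\rho$ is a metric on $\wt Y$.
\end{lem}

\begin{proof}
For each dyadic interval $J=[s,t]\subset I$, choose a path $\beta_J$ with $c(s)\beta_J=c(t)$ and with diameter less than $\rho(c(s),c(t))+t-s$. Let $\Delta$ be the closed half disk with diameter $I$, and draw in it the semicircle over every $J$. The semicircles over $J$ and over its two halves bound a closed triangle $\Delta_J$. These triangles are the $2$-simplices of a simplicial complex. Map the semicircle over $J$ by $\beta_J$. The boundary of each triangle is then null-homotopic, so we may extend over the triangles by Lemma \ref{fill}. Together with $\gamma$ on $I$, this defines a function $h:\Delta\to Y$. It is continuous off $I$, where the triangles are locally finite.

Let $t\in I$ and $\gamma(t)\in V\in\mathcal B$. Since $c$ is continuous, there is an $\eta>0$ such that $\gamma(s)\in V$ for $|s-t|<\eta$ and $\beta_J$ lies in $V$ for all $J\subset(t-\eta,t+\eta)$. For these $J$ we have $h(\Delta_J)\subset V$. Only finitely many other triangles come within $\eta/2$ of $t$, and $h$ is continuous on each of them. Thus $h$ is continuous at $t$. It follows that $[\gamma]=[\beta_I]$, which is the first assertion.

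If $\rho(a,b)=0$, the function equal to $a$ on $[0,1)$ and to $b$ at $1$ is continuous and projects to a constant path. Hence $a=b$.
\end{proof}

\section{Complete chains of subgroups}\label{sec-chains}

The following definition records all that we need to know about infinite products. Systems of equations of this kind go back to Higman \cite{hig} and Dudley \cite{dud}.

\begin{defn}
A sequence $G_1\supset G_2\supset\cdots$ of subgroups of a group is a \emph{complete chain} if, for all $g_n\in G_n$ and all positive integers $k_n$, there are $x_n\in G_n$ such that
\[x_n=g_nx_{n+1}^{k_n}\qquad\text{for all }n.\]
\end{defn}

Tails and homomorphic images of complete chains are complete.

\begin{lem}\label{complete}
Let $X$ be a path connected metric space and $a\in\wt X$. If $U_1\supset U_2\supset\cdots$ are sets containing $x=p(a)$ and $\diam U_n\to0$, then the groups $\pi(a,U_n)$ form a complete chain.
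\end{lem}

\begin{proof}
Let $\gamma_n$ be a loop in $U_n$ at $x$, and let $k_n\geq1$. Let $\xi_{m,m}$ be the constant loop. For $n<m$, let $\xi_{n,m}$ be $\gamma_n$ followed by $k_n$ copies of $\xi_{n+1,m}$, on subintervals of equal length. If $m'>m$, then $\xi_{n,m'}$ differs from $\xi_{n,m}$ only where $\xi_{n,m}$ takes the value $x$, and there $\xi_{n,m'}$ takes values in $U_m$. So as $m\to\infty$ the loops $\xi_{n,m}$ converge uniformly and are eventually constant at each parameter. The limit $\xi_n$ is a loop in $U_n$, and it is $\gamma_n$ followed by $k_n$ copies of $\xi_{n+1}$.
\end{proof}

\subsection{Actions on trees}

In Lemma \ref{length} and Proposition \ref{fixed}, $G$ is a torsion-free group acting without inversions on a simplicial tree, and we assume that
\begin{equation}\label{acyl}
\text{no nontrivial element of $G$ fixes two distinct edges.}
\end{equation}
Let $\|g\|=\lim d(v,g^nv)/n$ be the translation length of $g$. It is a nonnegative integer, it is invariant under conjugation, and it vanishes exactly when $g$ fixes a vertex. Otherwise $g$ translates an axis by $\|g\|$ (see \cite[I.6.4]{serre}). The next proof uses a variant of the counting quasimorphisms of Brooks \cite{brooks}.

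\begin{lem}\label{length}
For all $g,c\in G$ and $k\geq1$, we have $\|gc^k\|+\|g\|\geq(k-12)\|c\|$.
\end{lem}

\begin{proof}
We may assume that $L=\|c\|>0$. Identify the axis of $c$ with $\mb R$, with vertices at the integers, so that $c(t)=t+L$. Call an oriented segment \emph{positive} if it is a $G$-translate of $[j,j+L]$ for some integer $j$, and \emph{negative} if its reverse is positive.

No segment is both. Otherwise some $h\in G$ acts on a segment $[j,j+L]$ by $t\mapsto m-t$. Replacing $h$ by $c^ih$ moves $m/2$ by $iL/2$, so we may assume that $j<m/2<j+L$. There are no inversions, so $m/2$ is a vertex, and $h$ interchanges the two edges of the axis at this vertex. Then $h\neq1$, while $h^2=1$ by (\ref{acyl}). This is impossible in a torsion-free group.

For vertices $v,w$, let $q(v,w)$ be the number of positive subsegments of the oriented geodesic $[v,w]$ minus the number of negative ones. The function $q$ is $G$-invariant and antisymmetric, and $|q(v,w)|\leq d(v,w)$. Cutting a geodesic at a vertex destroys fewer than $L$ subsegments of length $L$. Cutting the three sides of a triangle at its median therefore gives
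\[|q(u,v)+q(v,w)-q(u,w)|\leq3L.\]
Fix a vertex $o$ on the axis and put $Q(g)=q(o,go)$. Then $|Q(gh)-Q(g)-Q(h)|\leq3L$. Hence $\overline Q(g)=\lim Q(g^n)/n$ exists and is within $3L$ of $Q(g)$, so that
\[|\overline Q(gh)-\overline Q(g)-\overline Q(h)|\leq12L.\]
We also have $|\overline Q(g)|\leq\|g\|$ for every $g$, and $\overline Q(c^k)=kL$. Taking $h=c^k$ finishes the proof.
\end{proof}

Bogopolski and Corson \cite{bc} proved results of the following type for homomorphisms from $\mb H$ to acylindrically hyperbolic groups, and used them to reprove Eda's theorem on endomorphisms of $\mb H$. In our setting there is a short direct argument.

\begin{prop}\label{fixed}
Some term of every complete chain $(G_n)$ in $G$ fixes a vertex.
\end{prop}

\begin{proof}
Suppose that every $G_n$ contains an element $b_n$ with $\|b_n\|>0$. Put $g_n=b_n^{13}$ and $k_n=\|g_n\|+14$, and solve $x_n=g_nx_{n+1}^{k_n}$. If $\|x_{n+1}\|=0$, then Lemma \ref{length}, applied to the conjugate $x_{n+1}^{k_n}b_n^{13}$ of $x_n$, gives $\|x_n\|\geq\|b_n\|>0$. If $\|x_{n+1}\|\geq1$, the same lemma gives
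\[\|x_n\|\geq(\|g_n\|+2)\|x_{n+1}\|-\|g_n\|\geq2\|x_{n+1}\|.\]
So the nonnegative integers $\|x_n\|$ strictly decrease, which is absurd.

Hence for some $n$ every element of $G_n$ fixes a vertex. The fixed subtrees of any two elements of $G_n$ then meet \cite[I.6.5]{serre}. We may assume that $G_n$ contains some $g\neq1$. If $\Fix(g)$ is a vertex, then $G_n$ fixes it. Otherwise $\Fix(g)$ is an edge $vw$. If $h\in G_n$ moved $v$ and $h'\in G_n$ moved $w$, then $\Fix(h)$ and $\Fix(h')$ would lie on opposite sides of this edge and be disjoint. So $G_n$ fixes $v$ or $w$.
\end{proof}

We recover a well known consequence of Higman's argument.

\begin{cor}\label{slender}
A complete chain in a free group, or in the fundamental group of a connected surface without boundary other than $S^2$ and $\mb RP^2$, is eventually trivial.
\end{cor}

\begin{proof}
A free group acts freely on a tree, and a noncompact surface has free fundamental group. In the remaining cases the group maps onto $\mb Z$, and the kernel is the fundamental group of a noncompact surface. Apply the free case first to the image of the chain in $\mb Z$ and then to a tail lying in the kernel.
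\end{proof}

\subsection{Anchors}

\begin{defn}
An open subset $U$ of a path connected metric space $Z$ is an \emph{anchor} if the following holds. Whenever a nontrivial element of $\pi_1(Z,z_0)$ stabilizes both a sheet $S$ over $U$ and a sheet $S'$ over some subset of $Z$, the sheets $S$ and $S'$ meet.
\end{defn}

\begin{lem}\label{anchor}
If $U\subset Z$ is open and every continuum in $\Fr U$ is an arc or a point, then $U$ is an anchor.
\end{lem}

\begin{proof}
Let $g\neq1$ stabilize $S(a,U)$ and $S(b,V)$. Choose loops $\alpha$ in $U$ and $\beta$ in $V$, and a path $\tau$, with $ga=a\alpha$, $gb=b\beta$, and $b=a\tau$. Then $\alpha$ is essential and $[\alpha*\tau]=[\tau*\beta]$. So there is a map $h:S^1\times I\to Z$ which restricts to $\alpha$ on $S^1\times\{0\}$, to $\beta$ on $S^1\times\{1\}$, and to $\tau$ on $\{1\}\times I$.

By Lemma \ref{annulus}, some path $\omega$ in $h^{-1}(U)$ runs from $(1,0)$ to $S^1\times\{1\}$. In the annulus, $\omega$ is homotopic relative to endpoints to $\{1\}\times I$ followed by a path $\omega'$ in $S^1\times\{1\}$. The point $a(h\circ\omega)=b(h\circ\omega')$ lies in both sheets.
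\end{proof}

\begin{lem}\label{base}
The anchors of an admissible space $Y$ form a base. If $\dim Y\leq1$, every open cover of $Y$ is refined by a cover by anchors in which no point lies in three members.
\end{lem}

\begin{proof}
Suppose that $\dim Y\leq1$. We use two standard facts about metric spaces (see \cite{eng}). By Dowker's theorem, every open cover has a locally finite open refinement $\{V_i\}$ in which no point lies in three members. By the Kat\v etov--Morita theorem, $\operatorname{Ind}Y\leq1$; that is, between a closed set and any open set containing it there is an open set whose frontier is at most zero-dimensional. Such a set is an anchor by Lemma \ref{anchor}. Applying this to points, and to a closed shrinking of $\{V_i\}$, proves both assertions.

Suppose that $y\in Y\subset M$, and take a chart centered at $y$. If $y$ is interior to $Y$, the sheets over small open disks about $y$ have trivial stabilizers, so these disks are anchors. Otherwise there are arbitrarily small round open disks $D$ about $y$ whose boundary circles are not contained in $Y$. The frontier of $Y\cap D$ in $Y$ is then a proper subset of a circle, and Lemma \ref{anchor} applies.
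\end{proof}

\begin{lem}\label{tree}
Let $Z$ be a path connected metric space with torsion-free fundamental group. Let $\mathcal U$ be a cover of $Z$ by anchors in which no point lies in three members. Then some term of every complete chain in $\pi_1(Z,z_0)$ stabilizes a sheet over a member of $\mathcal U$.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the graph whose vertices are the pairs $(U,S)$, where $U\in\mathcal U$ and $S$ is a sheet over $U$. Two distinct vertices are adjacent when their sheets meet. Subdividing paths shows that $\mathcal T$ is connected. We check that it is a tree.

A locally finite partition of unity $(\lambda_U)$ subordinate to $\mathcal U$ gives a map
\[\kappa:\wt Z\to\mathcal T,\qquad \kappa(a)=\sum_{U\ni p(a)}\lambda_U(p(a))\,\bigl(U,S(a,U)\bigr).\]
It sends $S$ into the closed star of $(U,S)$. Suppose that $(U_j,S_j)$, $j\in\mb Z/m$, is an embedded cycle. Choose $a_j\in S_{j-1}\cap S_j$ and paths $\beta_j$ in $U_j$ with $a_j\beta_j=a_{j+1}$. The concatenation $\beta$ of the $\beta_j$ satisfies $a_0\beta=a_0$. So $\beta$ is null-homotopic, and hence so is its standard lift $\wt\beta$ at $a_0$. On the other hand, $\kappa(a_j)$ lies on the edge from $(U_{j-1},S_{j-1})$ to $(U_j,S_j)$, and $\kappa$ sends the lift of $\beta_j$ into the closed star of $(U_j,S_j)$, which is contractible. Thus $\kappa\circ\wt\beta$ is homotopic to the cycle, a contradiction.

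The group $\pi_1(Z,z_0)$ acts on $\mathcal T$. Adjacent vertices have different first coordinates, so there are no inversions. Since the members of $\mathcal U$ are anchors, any two vertices fixed by a nontrivial element are equal or adjacent. This gives (\ref{acyl}), and Proposition \ref{fixed} applies.
\end{proof}

\subsection{The center of a chain}

We can now localize a complete chain with respect to an arbitrary open cover. It is the freedom to choose the cover that replaces compactness of $Y$.

\begin{prop}\label{cover}
Let $Y$ be admissible, $\mathcal U$ an open cover of $Y$, and $(G_n)$ a complete chain in $\pi_1(Y,y_0)$. Then some $G_n$ stabilizes a sheet over a member of $\mathcal U$.
\end{prop}

\begin{proof}
If $\dim Y\leq1$, this follows from Lemmas \ref{base} and \ref{tree} and Theorem \ref{known}(b).

Suppose that $Y\subset M$. Write each $U\in\mathcal U$ as $Y\cap O_U$ with $O_U$ open in $M$, and let $O$ be the component of $\bigcup O_U$ containing $Y$. The surface $O$ is noncompact or equal to $M$, so its universal cover has the form $q:\mb R^2\to O$. Choose $z_0\in q^{-1}(y_0)$, and let $Z$ be its path component in $q^{-1}(Y)$. By the lifting of paths and homotopies, $q_*$ identifies $\pi_1(Z,z_0)$ with the kernel of $\pi_1(Y,y_0)\to\pi_1(O,y_0)$. By Corollary \ref{slender}, a tail of $(G_n)$ lies in this kernel. We may therefore regard $(G_n)$ as a complete chain in $\pi_1(Z,z_0)$.

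Call a convex set $R\subset\mb R^2$ \emph{good} if some $G_n$ stabilizes a sheet over $Z\cap R$. The whole plane is good.

\begin{clm}
If $R$ is good, then for any direction and any $\epsilon>0$ there is an open strip $\Sigma$ of that direction and of width $\epsilon$ such that $R\cap\Sigma$ is good.
\end{clm}

\begin{proof}[Proof of claim.]
Suppose that $G_n\subset\pi([\alpha],Z\cap R)$, and let $Z'$ be the path component of $\alpha(1)$ in $Z\cap R$. By Lemma \ref{convex}, the homomorphism $[\beta]\mapsto[\alpha*\beta*\overline\alpha]$ is an isomorphism from $\pi_1(Z',\alpha(1))$ onto $\pi([\alpha],Z\cap R)$. So a tail of our chain pulls back to a complete chain in the torsion-free group $\pi_1(Z',\alpha(1))$.

Cover the plane by open strips of the given direction and width so that no point lies in three. The frontier in $Z'$ of the trace of a strip lies in two parallel lines, so these traces are anchors of $Z'$. By Lemma \ref{tree}, some term of the pulled back chain lies in $\pi([\alpha'],Z'\cap\Sigma)$ for a strip $\Sigma$ and a path $\alpha'$ in $Z'$. The corresponding term of the original chain lies in $\pi([\alpha*\alpha'],Z\cap R\cap\Sigma)$.
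\end{proof}

Alternating between horizontal and vertical strips, we obtain good sets $R_1\supset R_2\supset\cdots$ with diameters tending to zero. They are nonempty, so their closures have a common point $z\in\mb R^2$. Choose $U\in\mathcal U$ with $q(z)\in O_U$. For large $k$ we have $q(Z\cap R_k)\subset U$. Projecting paths by $q$, we see that some $G_n$ stabilizes a sheet over $U$.
\end{proof}

\begin{defn}
A point $c\in\wt Y$ is a \emph{center} of a chain $(G_n)$ in $\pi_1(Y,y_0)$ if, for every neighborhood $V$ of $p(c)$, some $G_n$ stabilizes $S(c,V)$.
\end{defn}

\begin{thm}\label{center}
Let $Y$ be admissible. Every complete chain of nontrivial subgroups of $\pi_1(Y,y_0)$ has exactly one center.
\end{thm}

\begin{proof}
There is a point $y\in Y$ such that over each neighborhood of $y$ some sheet is stabilized by some $G_n$. Otherwise we could choose an open cover violating Proposition \ref{cover}. Take anchors $V_1\supset V_2\supset\cdots$ containing $y$ with $\diam V_k\to0$, and sheets $S_k$ over $V_k$, each stabilized by a term of the chain. Some nontrivial element stabilizes both $S_k$ and $S_{k+1}$. Hence these sheets meet, and so $S_{k+1}\subset S_k$.

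Choose $c_k\in S_k$ and paths $\beta_k$ in $V_k$ with $c_k\beta_k=c_{k+1}$. The infinite concatenation $\omega_k=\beta_k*\beta_{k+1}*\cdots$, completed by the endpoint $y$, is a path in $V_k$. The point $c=c_k\omega_k$ is independent of $k$. It lies over $y$ and in every $S_k$, so it is a center.

Let $c'$ be another center, and let $V$ and $V'$ be anchors of diameter less than $\epsilon$ about $p(c)$ and $p(c')$. A nontrivial element stabilizes both $S(c,V)$ and $S(c',V')$. So they meet, and $\rho(c,c')<2\epsilon$. By Lemma \ref{lift}, $c=c'$.
\end{proof}

\section{Realizing homomorphisms by maps}\label{sec-maps}

Until Section \ref{sec-sharp}, $X$ is a connected, locally path connected, metrizable space, $Y$ is admissible, and $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ is a homomorphism. We give $X$ the metric of $X^\ell$. Thus balls are path connected and distances are infima of diameters of paths.

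\begin{defn}
A set $U\subset X$ is \emph{$\phi$-trivial} if $\phi$ kills $\pi(a,U)$ for all $a\in p^{-1}(U)$. Following \cite{ck}, we call a point \emph{$\phi$-bad} if it has no $\phi$-trivial neighborhood, and we write $B_\phi(X)$ for the closed set of such points. For $A\subset X$, a function $F:p^{-1}(A)\to\wt Y$ is \emph{equivariant} if $F(ga)=\phi(g)F(a)$ for all $g$ and $a$.
\end{defn}

Our goal is the following theorem.

\begin{thm}\label{main}
Let $X$ be a connected, locally path connected, metrizable space and let $Y$ be admissible. For every homomorphism $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ there are a map $f:X\to Y$ and a path $T$ from $y_0$ to $f(x_0)$ with $f_*=\widehat T\circ\phi$. Any two such maps agree on $B_\phi(X)$ and are homotopic relative to $B_\phi(X)$. If $x_0\in B_\phi(X)$, then $[T]$ is unique.
\end{thm}

\subsection{The map on the bad set}

For $a\in\wt X$ over a point $x\in B_\phi(X)$, put
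\[G_n^a=\phi\bigl(\pi(a,B_{1/n}(x))\bigr).\]
These groups form a complete chain by Lemma \ref{complete}. They are nontrivial, because the stabilizers of the sheets over a path connected set are all conjugate. Let $\Psi(a)$ be the center of this chain.

\begin{prop}\label{bad}
The function $\Psi:p^{-1}(B_\phi(X))\to\wt Y$ is equivariant and continuous.
\end{prop}

\begin{proof}
Since $G_n^{ga}=\phi(g)G^a_n\phi(g)^{-1}$, equivariance follows from the uniqueness of centers.

Fix $a$ over $x$ and $\epsilon>0$. Choose an anchor $V$ about $p(\Psi(a))$ of diameter less than $\epsilon$, and choose $n$ so that $G^a_n$ stabilizes $S(\Psi(a),V)$. Let $b\in S(a,B_{1/n}(x))$ lie over a $\phi$-bad point, and let $V'$ be a neighborhood of $p(\Psi(b))$ of diameter less than $\epsilon$. For large $m$, the nontrivial group $G^b_m$ is contained in $G_n^a$ and stabilizes $S(\Psi(b),V')$. Since $V$ is an anchor, the two sheets meet. Thus $\rho(\Psi(a),\Psi(b))<2\epsilon$.
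\end{proof}

\subsection{Extending the map}

\begin{prop}\label{extend}
Let $A$ be a closed subset of $X$ containing $B_\phi(X)$. Every continuous equivariant function $F:p^{-1}(A)\to\wt Y$ extends to a continuous equivariant function $\wt X\to\wt Y$.
\end{prop}

\begin{proof}
We may assume that $A$ is nonempty. Indeed, if it is empty we replace it by $\{x_0\}$ and let $F=\phi$ on $p^{-1}(x_0)=\pi_1(X,x_0)$. This function is locally constant, since $x_0$ is not $\phi$-bad.

For $x\in X\setminus A$, choose $r_x$ with $0<r_x\leq d(x,A)/3$ such that $B_{3r_x}(x)$ is $\phi$-trivial, and put $U_x=B_{r_x}(x)$. If finitely many of the $U_x$ have a common point, their union is $\phi$-trivial, because it lies in $B_{3r_x}(x)$ for the index $x$ with largest $r_x$. Let $N$ be the nerve of the indexed cover $(U_x)$; its vertex set is $X\setminus A$. A locally finite partition of unity subordinate to this cover gives a map $\kappa:X\setminus A\to N$. Every vertex $x$ of the smallest simplex containing $\kappa(z)$ satisfies $z\in U_x$. Consequently $\kappa(U_x)$ lies in the closed star $\St(x)$, for every $x$.

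\emph{A map on the nerve.} For $x\in X\setminus A$, choose a path $\lambda_x$ from $x$ to $A$ of diameter less than $2d(x,A)$. For $a$ over $x$, put $F_0(a)=F(a\lambda_x)$. The function $F_0$ is equivariant, so $u(x)=p(F_0(a))$ depends only on $x$.

Given an edge $xx'$ of $N$, choose a path $\mu$ in $U_x\cup U_{x'}$ from $x$ to $x'$. Let $c_{xx'}$ be the path class in $Y$ determined by
\[F_0(a)\,c_{xx'}=F_0(a\mu),\qquad a\in p^{-1}(x).\]
It is independent of $a$ by equivariance. It is independent of $\mu$ because $U_x\cup U_{x'}$ is $\phi$-trivial. Likewise $c_{x'x}$ is the reverse of $c_{xx'}$, and $c_{xx'}c_{x'x''}=c_{xx''}$ for every $2$-simplex $xx'x''$. Define $u$ on the edge $xx'$ by a representative of $c_{xx'}$ of diameter at most $2\rho(F_0(a),F_0(a\mu))$. Such a representative exists since $\rho$ is a metric. Lemma \ref{fill} now extends $u$ to a map $N\to Y$.

\emph{The extension.} Let $b\in\wt X$ lie over $z\notin A$. Choose $x$ with $z\in U_x$, a path $\nu$ in $U_x$ from $z$ to $x$, and a path $\tau$ in $\St(x)$ from the vertex $x$ to $\kappa(z)$. Put
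\begin{equation}\label{formula}
F(b)=F_0(b\nu)\,(u\circ\tau).
\end{equation}
This is independent of $\nu$ since $U_x$ is $\phi$-trivial, and of $\tau$ since $\St(x)$ is contractible. Let $x',\nu',\tau'$ be another choice with $x'\neq x$. Then $x$, $x'$, and $\kappa(z)$ lie in one simplex, and we may take $\tau$ and $\tau'$ in that simplex. Using $\mu=\overline\nu*\nu'$, we get
\[F_0(b\nu')(u\circ\tau')=F_0(b\nu)\,c_{xx'}\,(u\circ\tau')=F_0(b\nu)(u\circ\tau).\]
So $F$ is well defined, and it is equivariant. By (\ref{formula}), $F(b\beta)=F(b)(u\circ\kappa\circ\beta)$ for every path $\beta$ in $U_x$ starting at $z$. As $u\circ\kappa$ is continuous, $F$ is continuous at $b$.

\emph{Continuity over $A$.} Fix $a\in p^{-1}(A)$ and $\epsilon>0$, and let $y=p(F(a))$. Choose $V$ in the base $\mathcal B$ of Lemma \ref{fill} with $y\in V$ and $\diam V<\epsilon$. Choose $\eta\in(0,\epsilon)$ with $B_{5\eta}(y)\subset V$. Finally, choose $\delta>0$ such that $\rho(F(a),F(a'))<\eta$ for all $a'\in p^{-1}(A)$ with $\rho(a,a')<5\delta$.

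Let $b$ lie over $z\notin A$, and suppose that $s=\rho(a,b)<\delta$. Let $\sigma$ be the smallest simplex containing $\kappa(z)$, and let $x$ be a vertex of $\sigma$. Then
\[d(x,A)\leq r_x+s\leq d(x,A)/3+s,\]
so $d(x,A)\leq3s/2$ and $r_x\leq s/2$. For a path $\nu_x$ in $U_x$ from $z$ to $x$, it follows that
\[\rho(a,b\nu_x\lambda_x)\leq s+2r_x+2d(x,A)\leq5s.\]
Therefore $\rho(F(a),F_0(b\nu_x))<\eta$. This holds for every vertex of $\sigma$. So $u$ sends the vertices of $\sigma$ into $B_\eta(y)$, and it sends the edges of $\sigma$ to paths of diameter less than $4\eta$. Hence $u(\sigma^{(1)})\subset V$, and so $u(\sigma)\subset V$. Taking $x$ and $\tau$ in $\sigma$ in (\ref{formula}), we conclude that $\rho(F(a),F(b))<\eta+\diam V<2\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Propositions \ref{bad} and \ref{extend}, there is a continuous equivariant function $F:\wt X\to\wt Y$. It covers a function $f:X\to Y$, which is continuous because $p:\wt X\to X$ is open and onto. Let $e\in\wt X$ be the class of the constant path, and write $F(e)=[T]$. Given a loop $\alpha$ at $x_0$, apply Lemma \ref{lift} to the image under $F$ of the standard lift of $\alpha$ at $e$. We obtain
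\[\phi([\alpha])[T]=F([\alpha])=[T*(f\circ\alpha)].\]
Thus $f_*=\widehat T\circ\phi$.

Now suppose that $f_{i*}=\widehat T_i\circ\phi$ for $i=0,1$. The functions $F_i([\alpha])=[T_i*(f_i\circ\alpha)]$ are equivariant and cover $f_i$. They are continuous, since
\[F_i(S(a,U))\subset S(F_i(a),V)\quad\text{whenever}\quad f_i(U)\subset V.\]
This inclusion also shows that $\phi(\pi(a,U))$ stabilizes $S(F_i(a),V)$. So if $a$ lies over a $\phi$-bad point, $F_i(a)$ is a center of $(G^a_n)$, and $F_0(a)=\Psi(a)=F_1(a)$. In particular $f_0=f_1$ on $B_\phi(X)$, and $[T_0]=[T_1]$ if $x_0\in B_\phi(X)$.

Regard $\phi$ as a homomorphism on the fundamental group of $X\times I$. The path space of $X\times I$ is $\wt X\times I$, and its $\phi$-bad set is $B_\phi(X)\times I$. Let
\[A=(X\times\{0,1\})\cup(B_\phi(X)\times I).\]
Define a function on $p^{-1}(A)$ by $F_i$ over $X\times\{i\}$ and by $(a,t)\mapsto\Psi(a)$ over $B_\phi(X)\times I$. It is equivariant, and it is continuous on each of three closed sets covering $p^{-1}(A)$. By Proposition \ref{extend} it extends over $\wt X\times I$. The extension covers a homotopy from $f_0$ to $f_1$ relative to $B_\phi(X)$. \qed

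\subsection{Necessity of the hypotheses}\label{sec-sharp}

\emph{The two exceptional surfaces.} Uniqueness fails for $X=Y=S^2$. Existence fails for $Y=\mb RP^2$. A map $\mb RP^3\to\mb RP^2$ inducing an isomorphism of fundamental groups would lift to an odd map $S^3\to S^2$, contrary to the Borsuk--Ulam theorem.

\emph{Other two-dimensional targets.} Let $Y$ be a mapping telescope of circles with fundamental group $\mb Q$. This is a countable aspherical $2$-complex. The group $\mb H$ maps onto $\mb Z^{\mb N}$, so it has $2^{\mathfrak c}$ homomorphisms to $\mb Q$. There are only $\mathfrak c$ maps $\mathbf E\to Y$, and each realizes just one homomorphism.

\emph{Local path connectivity.} Let $X$ be the unreduced suspension of $\{0\}\cup\{1/n\mid n\geq1\}$, a path connected, one-dimensional, planar continuum. Let $d_n:\pi_1(X)\to\mb Z$ count signed passages along the arc through $1/n$. On a given loop all but finitely many $d_n$ vanish, so the sums $\sum m_nd_n$ give uncountably many homomorphisms to $\mb Z$. However, a compact metric space has only countably many homotopy classes of maps to $S^1$.

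\emph{Metrizability.} Fix a nonprincipal ultrafilter on $\mb N$. Let $X$ be a wedge of circles $C_1,C_2,\dots$, in which a neighborhood of the wedge point must contain a neighborhood of it in each circle, and must contain all of $C_n$ for a set of $n$ in the ultrafilter. This space is locally path connected, regular, and $\sigma$-compact, hence paracompact. Let $z_n\in C_n$ be opposite the wedge point. Every infinite set of indices has an infinite subset outside the ultrafilter, and the corresponding $z_n$ form a closed discrete set. So a loop meets only finitely many $z_n$, and the sum of the degrees on the circles is a homomorphism $\pi_1(X)\to\mb Z$. No map to $S^1$ realizes it, since every neighborhood of the wedge point contains a whole circle.

\section{Recovering spaces from their groups}\label{sec-app}

\subsection{The homotopy type and the bad set}

For locally path connected $X$, the set $B(X)$ of the introduction is $B_{\mathrm{id}}(X)$.

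\begin{thm}\label{class}
Let $X$ and $Y$ be locally path connected admissible spaces. Every isomorphism $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ is realized by a homotopy equivalence, which carries $B(X)$ homeomorphically onto $B(Y)$.
\end{thm}

\begin{proof}
Let $f$ realize $\phi$ and let $g$ realize $\phi^{-1}$. Then $g\circ f$ realizes the identity. By Theorem \ref{main}, it fixes $B(X)$ pointwise and is homotopic to the identity map. The same holds for $f\circ g$ and $B(Y)$. Since $f$ and $g$ send essential loops to essential loops, $f(B(X))\subset B(Y)$ and $g(B(Y))\subset B(X)$.
\end{proof}

In particular, two such spaces which are nowhere semilocally simply connected are homeomorphic if and only if their fundamental groups are isomorphic. Without local connectivity, we can still say exactly when the groups agree.

\begin{cor}
Two admissible spaces $X$ and $Y$ have isomorphic fundamental groups if and only if $X^\ell$ and $Y^\ell$ are homotopy equivalent.
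\end{cor}

\begin{proof}
Locally path connected spaces have the same maps and homotopies into $Y^\ell$ as into $Y$. Hence $\pi_1(Y^\ell)=\pi_1(Y)$, and Theorem \ref{main} holds with target $Y^\ell$. The same is true for $X^\ell$. Both spaces are connected, locally path connected, and metric, so the preceding proof applies.
\end{proof}

\subsection{Homomorphic images of $\mb H$}

By Theorem \ref{main}, every homomorphic image of $\mb H$ in the fundamental group of an admissible space comes from a map of $\mathbf E$. We now show that an uncountable image need not be a copy of $\mb H$. Conner and Kent \cite{ck2} used the realization of endomorphisms of $\mb H$ in a similar way, for an image lying in an inverse limit of free groups. The point here is that the image lies in $\mb H$ itself.

Let $0$ be the wedge point of $\mathbf E$, and let $a_k\in\mb H$ be the class of the $k$th circle. Let $F_m$ be the free group on $a_1,\dots,a_m$, and let $\mb H_m$ be the fundamental group of the union of the circles of index at least $m$. Then $\mb H=F_{m-1}*\mb H_m$, and the natural retractions $P_m:\mb H\to F_m$ separate the elements of $\mb H$ \cite{mm}.

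\begin{thm}\label{pseudo}
Put $u_k=a_ka_{k+1}a_k^{-1}$ and $v_k=a_k^{-1}a_{k+1}a_k$. Let $f:(\mathbf E,0)\to(\mathbf E,0)$ send the circles of $\mathbf E$, in order, to the loops spelled by $a_1,u_1,v_1,u_2,v_2,\dots$. Then $\Gamma=f_*(\mb H)$ is uncountable and is not isomorphic to $\mb H$.
\end{thm}

\begin{proof}
The infinite products $u_1^{e_1}u_2^{e_2}\cdots$ lie in $\Gamma$ and are distinguished by their degrees on the circles, so $\Gamma$ is uncountable. Since $a_{k+1}=a_k^{-1}u_ka_k$, every $a_k$ lies in $\Gamma$.

\begin{clm}\label{proper}
$\Gamma\neq\mb H$.
\end{clm}

\begin{proof}[Proof of claim.]
Suppose that $\Gamma$ contains $z=\prod_{j\geq1}(a_ja_{j+2})^{2j}$. Then $z$ is a product of finitely many, say $m$, elements of $\langle a_1\rangle\cup f_*(\mb H_2)$. The group $P_{m+2}f_*(\mb H_2)$ is generated by the $u_k$ and $v_k$ with $k\leq m+1$. Each of its elements is a product of blocks $a_k^{\varepsilon}a_{k+1}^ia_k^{-\varepsilon}$, with $\varepsilon=\pm1$ and $i\neq0$, in which consecutive blocks have different pairs $(k,\varepsilon)$. Such a product is a reduced word. Among any three consecutive letters of it, two adjacent ones lie in the same block, and their indices differ by at most one. So it does not contain $w=a_ma_{m+2}a_m$ as a subword. Neither does a power of $a_1$.

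The reduced word $P_{m+2}(z)$ is therefore a concatenation of at most $m$ words not containing $w$, and it has at most $m-1$ disjoint occurrences of $w$. But it is a positive word containing $(a_ma_{m+2})^{2m}$, which has $m$ disjoint occurrences.
\end{proof}

Suppose that $\theta:\Gamma\to\mb H$ is an isomorphism, and let $h:\mathbf E\to\mathbf E$ realize $\theta\circ f_*$. The map $h$ is essential on every circle, so $h(0)=0$. After composing $\theta$ with an inner automorphism, we have $\theta\circ f_*=h_*$.

Fix $m$. By continuity of $h$, the nontrivial elements $\theta(u_k)$ and $\theta(v_k)$ lie in $\mb H_m$ for all large $k$. Being a free factor, $\mb H_m$ is malnormal. Since $u_k=a_k^2v_ka_k^{-2}$, it follows that $\theta(a_k)^2\in\mb H_m$. This element is nontrivial and commutes with $\theta(a_k)$, so malnormality gives $\theta(a_k)\in\mb H_m$ for all large $k$.

Thus the $\theta(a_k)$ are represented by a null sequence of loops, and some endomorphism $\chi$ of $\mb H$ sends each $a_k$ to $\theta(a_k)$. The endomorphism $\psi=\theta^{-1}\circ\chi$ has image in $\Gamma$ and fixes every $a_k$. Given $n$, Lemma \ref{complete} and Corollary \ref{slender} show that $P_n\circ\psi$ kills $\mb H_m$ for some $m>n$. So $P_n\circ\psi$ and $P_n$ agree on both factors of $F_{m-1}*\mb H_m$. As $n$ is arbitrary, $\psi$ is the identity. This contradicts Claim \ref{proper}.
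\end{proof}

\renewcommand{\thethm}{A\arabic{thm}}
\setcounter{thm}{0}
\section*{APPENDIX}

Let $\mb D$ be the closed disk. We use two standard facts (see \cite{kur}). In a locally connected space, the frontier of a component of a set is contained in the frontier of that set. If $C\subset\mb D$ is connected and $\Omega$ is a component of $\mb D\setminus C$, then $\mb D\setminus\Omega$ is connected, and so $\Fr\Omega$ is connected by the unicoherence of $\mb D$.

The first lemma is a form of \cite[Lemma 13]{fz1}.

\begin{lem}\label{convex}
Let $Z\subset\mb R^2$ and let $K\subset\mb R^2$ be convex. A loop in $Z\cap K$ which is null-homotopic in $Z$ is null-homotopic in $Z\cap K$.
\end{lem}

\begin{proof}
We may assume that $K$ is the convex hull of the loop. If $K$ has empty interior, the image of the loop is a segment or a point and we are done. So let $K$ be a closed disk with boundary curve $J$, and let $h:\mb D\to Z$ extend the loop. If $J\subset Z$, compose $h$ with a retraction $\mb R^2\to K$ which sends the exterior of $K$ to $J$.

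Otherwise pick $j\in J\setminus Z$ and identify $J\setminus\{j\}$ with $\mb R$. Extend the restriction of $h$ to $h^{-1}(J)$ to a map $\eta:\mb D\to\mb R$. Let $C$ be the component of $h^{-1}(K)$ containing $\partial\mb D$. For each component $\Omega$ of $\mb D\setminus C$, the set $h(\Fr\Omega)$ is a continuum in $J\cap Z$, hence a compact interval of $\mb R$. Let $r_\Omega$ be the nearest point retraction of $\mb R$ onto it. Define $h':\mb D\to Z\cap K$ to be $h$ on $C$ and $r_\Omega\circ\eta$ on each $\Omega$.

For continuity, it suffices to consider points $z_i\in\Omega_i$ converging to $z\in C$. Choose $z_i'\in\Fr\Omega_i$ on the segment from $z_i$ to $z$. Then $z_i'\to z$, so $h(z)\in J$, and
\[|r_{\Omega_i}\eta(z_i)-\eta(z_i')|\leq|\eta(z_i)-\eta(z_i')|\to0.\]
Hence $h'(z_i)\to\eta(z)=h(z)$.
\end{proof}

The second lemma adapts the argument by which Conner and Kent \cite[Appendix]{ck} show that an essential planar loop cannot be homotoped out of a suitable disk.

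\begin{lem}\label{annulus}
Let $U$ be an open subset of a metric space $Z$ such that every continuum in $\Fr U$ is an arc or a point. Let $h:S^1\times I\to Z$ restrict on $S^1\times\{0\}$ to a loop in $U$ which is essential in $Z$. Then the path component of $h^{-1}(U)$ containing $S^1\times\{0\}$ meets $S^1\times\{1\}$.
\end{lem}

\begin{proof}
Call this path component $\Omega$. It is a component of the open set $h^{-1}(U)$, so $h(\Fr\Omega)\subset\Fr U$. Suppose that $\Omega$ misses $S^1\times\{1\}$. Attach a disk $D'$ along $S^1\times\{1\}$ to obtain $\mb D$, with $\partial\mb D=S^1\times\{0\}$. Then $\Omega$ is open in $\mb D$ and has the same frontier there as in the annulus.

Let $C$ be the component of $\mb D\setminus\Omega$ containing $D'$. Its frontier is a continuum in $\Fr\Omega$, so $h(\Fr C)$ is an arc or a point. By Tietze's theorem, $h|_{\Fr C}$ extends to a map $C\to h(\Fr C)$. Together with $h$ on the closure of $\mb D\setminus C$, this is a null-homotopy of the given loop, a contradiction.
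\end{proof}

\end{document}
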